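\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\def\hook{\upharpoonright}
\def\ZFC{\mathsf{ZFC}}
\def\SWH{\mathsf{SWH}}
\def\mfa{\mathfrak a}
\def\mfb{\mathfrak b}
\def\mfd{\mathfrak d}
\def\P{\mathbb P}
\def\cl{\mathrm{cl}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Dominating Functions Modulo the Club Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
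We compare domination of functions $f:\kappa\to\kappa$ modulo bounded sets with domination modulo the club filter. Cummings and Shelah proved that the two dominating numbers agree for $\kappa>\beth_\omega$, and the case of smaller $\kappa$ is open. We prove that they agree whenever the club dominating number is below $\kappa^{+\kappa^+}$, and that they agree at every regular uncountable $\kappa$ under Shelah's Weak Hypothesis. We do not obtain the equality outright. We do settle the Tukey version of the problem, in the negative: for any regular uncountable $\kappa$ the two orders can have different Tukey types.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CS95} Cummings and Shelah studied the bounding and dominating numbers of a regular uncountable cardinal $\kappa$, together with their variants modulo the club filter. They found that the choice of filter never affects the bounding number, and that it does not affect the dominating number once $\kappa>\beth_\omega$. This left open whether it can affect the dominating number at smaller cardinals, such as $\omega_1$. The restriction to $\kappa>\beth_\omega$ comes from Shelah's revised $\mathsf{GCH}$ \cite{Sh00}, and it is still present in recent work, see \cite[Theorem 5.1]{BS25}. For other cardinal characteristics modulo the club filter see \cite{Sc21}.

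In this paper we prove the equality at all $\kappa$ under much weaker assumptions than were previously available. We then show that the usual method for proving such an equality, a Tukey reduction, cannot succeed at any $\kappa$. We begin with the relevant definitions. Throughout, $\kappa$ is regular and uncountable.

\begin{definition}
Let $f,g\in\kappa^\kappa$.
\begin{enumerate}
\item We write $f\leq^* g$ if $f(\xi)\leq g(\xi)$ for all sufficiently large $\xi<\kappa$. The least size of a $\leq^*$-unbounded family is $\mfb_\kappa$, and the least size of a $\leq^*$-dominating family is $\mfd_\kappa$.
\item We write $f\leq_\cl g$ if $f(\xi)\leq g(\xi)$ for all $\xi$ in some club. The corresponding cardinals are $\mfb^\cl_\kappa$ and $\mfd^\cl_\kappa$.
\end{enumerate}
\end{definition}

\begin{theorem}[Cummings and Shelah \cite{CS95}]\label{CS}
We have $\mfb^\cl_\kappa=\mfb_\kappa$ and $\mfd^\cl_\kappa\leq\mfd_\kappa\leq(\mfd^\cl_\kappa)^{\aleph_0}$. If $\kappa>\beth_\omega$ then $\mfd^\cl_\kappa=\mfd_\kappa$.
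\end{theorem}

The proof of the upper bound also gives equality whenever the countable subsets of $\mfd^\cl_\kappa$ can be covered by $\mfd^\cl_\kappa$ many sets of size $\kappa$. In terms of size alone this handles $\mfd^\cl_\kappa<\kappa^{+\omega}$. Our first theorem shows that a counterexample needs far more than one failure of covering.

\begin{maintheorem}\label{main1}
Suppose $\mu=\mfd^\cl_\kappa<\mfd_\kappa$, and let $\theta$ be regular with $\omega<\theta\leq\mfb_\kappa$. Then there is a singular cardinal $\nu\leq\mu$ of cofinality $\theta$ with the following property. For every $\nu_0<\nu$ there is a set $\mfa$ of fewer than $\theta$ regular cardinals from the interval $(\nu_0,\nu)$ with $\max\pcf(\mfa)>\mu$.
\end{maintheorem}

By Shelah's Weak Hypothesis, $\SWH$, we mean the statement that for every cardinal $\lambda$ there are only countably many singular $\nu<\lambda$ with $\pp(\nu)\geq\lambda$, see \cite{Sh94}. It allows many failures of the singular cardinals hypothesis. Gitik has shown from large cardinals that it can itself fail, see \cite{Gi20}.

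\begin{corollary}\label{cor}
The equality $\mfd^\cl_\kappa=\mfd_\kappa$ follows from each of the following.
\begin{enumerate}
\item $\mfd^\cl_\kappa<(\mfb_\kappa)^{+\mfb_\kappa}$. This holds in particular if $\mfd^\cl_\kappa<\kappa^{+\kappa^+}$.
\item $\SWH$.
\end{enumerate}
\end{corollary}

For example, the two numbers agree at $\omega_1$ whenever $2^{\aleph_1}\leq\aleph_{\omega_2}$. We stress that Main Theorem \ref{main1} is only a partial answer: we do not decide whether $\ZFC$ proves $\mfd^\cl_\kappa=\mfd_\kappa$.

Our second theorem gives a complete answer to the structural version of the question. For directed sets $P$ and $Q$, we write $P\leq_T Q$ if some map from $P$ to $Q$ sends unbounded sets to unbounded sets. Tukey equivalent directed sets have the same bounding number and the same dominating number. The identity shows that $(\kappa^\kappa,\leq_\cl)\leq_T(\kappa^\kappa,\leq^*)$. A reduction in the other direction would explain Theorem \ref{CS} and extend it to all $\kappa$.

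\begin{maintheorem}\label{main2}
Assume $V=L$. For every regular uncountable $\kappa$ there is a ${<}\kappa$-closed, $\kappa^+$-c.c.\ forcing extension in which $2^\kappa=\kappa^{++}$ and the following hold.
\begin{enumerate}
\item For every sequence $\langle f_\eta\;|\;\eta<\kappa^{++}\rangle$ in $\kappa^\kappa$ there is a set $I$ of size $\kappa^+$ such that $\{f_\eta\;|\;\eta\in I\}$ is $\leq_\cl$-bounded.
\item There is a sequence $\langle g_\gamma\;|\;\gamma<\kappa^{++}\rangle$ in $\kappa^\kappa$ such that $\{g_\gamma\;|\;\gamma\in I\}$ is $\leq^*$-unbounded for every set $I$ of size $\kappa^+$.
\end{enumerate}
Consequently $(\kappa^\kappa,\leq^*)\not\leq_T(\kappa^\kappa,\leq_\cl)$ in this extension.
\end{maintheorem}

This applies also to $\kappa>\beth_\omega$, where both cardinal equalities are theorems. Item (2) on its own is easy to force, and is in the spirit of the families of clubs with small intersections constructed by Abraham and Shelah \cite{AS86}. See \cite{BMS25} for the Tukey type of the club filter. The work lies in obtaining (1) and (2) together.

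The paper is arranged as follows. Section 2 associates a long chain of clubs with each function. Section 3 combines these chains with pcf theory to prove Main Theorem \ref{main1} and Corollary \ref{cor}. Section 4, which does not depend on the previous two, proves Main Theorem \ref{main2}. Section 5 lists what remains open.

\section{Long Chains of Clubs}

For a club $C\subseteq\kappa$ let $n_C(\xi)=\min(C\setminus(\xi+1))$. The descending ordinal argument in the next lemma is due to Shelah \cite{CS95}. The idea of building a long chain and then using only an infinite part of it also comes from \cite{CS95}, and was used again in \cite{RS18}. Our chain decreases only modulo bounded sets, which lets it have length $\mfb_\kappa$.

\begin{lemma}\label{chain}
Let $D$ be a $\leq_\cl$-dominating family of nondecreasing functions and let $f\in\kappa^\kappa$. There is a sequence $\langle g_\alpha\;|\;\alpha<\mfb_\kappa\rangle$ in $D$ such that for every $h\in\kappa^\kappa$, if $g_\alpha\leq^*h$ for infinitely many $\alpha$, then $f\leq^*h$.
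\end{lemma}

\begin{proof}
We choose the $g_\alpha$ together with clubs $C_\alpha$ which decrease modulo bounded sets. Let $C_0$ be the set of ordinals closed under $f$, so that $f\leq n_{C_0}$ everywhere. Given $C_\alpha$, choose $g_\alpha\in D$ and a club $C_{\alpha+1}\subseteq C_\alpha$ such that $n_{C_\alpha}\leq g_\alpha$ on $C_{\alpha+1}$. At a limit $\alpha<\mfb_\kappa$ take a $\leq^*$-bound $b$ for $\{n_{C_\beta}\;|\;\beta<\alpha\}$, and let $C_\alpha$ be the set of limit ordinals closed under $b$. For each $\beta<\alpha$, every sufficiently large member of $C_\alpha$ is a limit point of $C_\beta$, and so lies in $C_\beta$.

Suppose that $\alpha_0<\alpha_1<\cdots$ and $g_{\alpha_k}\leq^*h$ for all $k<\omega$. Choose $\xi_0\in\bigcap_k C_{\alpha_k}$ so large that on $[\xi_0,\kappa)$ we have, for all $k$,
\[
C_{\alpha_{k+1}}\subseteq C_{\alpha_k+1}\subseteq C_{\alpha_k}\subseteq C_0\quad\text{and}\quad g_{\alpha_k}\leq h.
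\]
Fix $\xi\geq\xi_0$ and let $\beta_k=\max(C_{\alpha_k}\cap(\xi+1))$. These ordinals are at least $\xi_0$ and are nonincreasing, so $\beta_k=\beta_{k+1}$ for some $k$. Then $\beta_k\in C_{\alpha_k+1}$, and hence
\[
f(\xi)\leq n_{C_0}(\xi)\leq n_{C_{\alpha_k}}(\xi)=n_{C_{\alpha_k}}(\beta_k)\leq g_{\alpha_k}(\beta_k)\leq g_{\alpha_k}(\xi)\leq h(\xi).\qedhere
\]
\end{proof}

\section{$\ZFC$ Results for the Dominating Numbers}

In this section we prove Main Theorem \ref{main1}. Lemma \ref{chain} reduces it to a covering problem for sequences of ordinals. We treat this problem by Shelah's method of shrinking sets along characteristic functions of elementary submodels \cite{Sh94}. A general account of such refinement arguments is given in \cite{Ei26}.

Fix a large regular $\chi$. For a regular $\tau$, a model $N\prec H(\chi)$ is \emph{$\tau$-presentable} if $|N|=\tau$, $\tau+1\subseteq N$, and $N$ is the union of a continuous elementary chain $\langle N_i\;|\;i<\tau\rangle$ with $N_i\in N_j$ for $i<j$. Every subset of $H(\chi)$ of size at most $\tau$ is contained in such a model. For regular $\rho>\tau$ put $\mathrm{Ch}_N(\rho)=\sup(N\cap\rho)<\rho$. We use one result from pcf theory, see \cite[Section 5, Corollary 5.9]{AM10}.

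\begin{fact}[Shelah]\label{pcffact}
Let $\tau$ be regular and let $\mfa$ be an infinite set of regular cardinals with $|\mfa|<\tau<\min\mfa$. There is a system $\vec f=\langle f^\rho_\gamma\;|\;\rho\in\pcf(\mfa),\ \gamma<\rho\rangle$ in $\prod\mfa$ consisting of universal sequences which are minimally obedient at cofinality $\tau$. For any such system and any $\tau$-presentable $N$ with $\mfa,\vec f\in N$, the function $\mathrm{Ch}_N\hook\mfa$ is the pointwise maximum of finitely many of the $f^\rho_\gamma$.
\end{fact}

For the next definition and lemma, fix a regular uncountable $\theta$, a cardinal $\mu\geq\theta$, and a model $M\prec H(\chi)$ with $\mu+1\subseteq M$.

\begin{definition}
Let $A\subseteq\theta$ and let $\bar x=\langle x_\alpha\;|\;\alpha\in A\rangle$ be a sequence of elements of $M$.
\begin{enumerate}
\item We call $\bar x$ \emph{locally covered} if for every $\delta<\theta$ there is $Z\in M$ with $|Z|<\theta$ and $\{x_\alpha\;|\;\alpha\in A\cap\delta\}\subseteq Z$.
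\item We call $\bar x$ \emph{piecewise covered} if $A$ is the union of fewer than $\theta$ sets, on each of which $\bar x$ is locally covered.
\end{enumerate}
\end{definition}

If $\bar x$ and $\bar y$ are locally covered and $F\in M$ is a function defined at each $(x_\alpha,y_\alpha)$, then $\langle F(x_\alpha,y_\alpha)\;|\;\alpha\in A\rangle$ is locally covered.

\begin{lemma}\label{cover}
Suppose some $\theta$-sequence of ordinals below $\mu$ is not piecewise covered. Let $\nu$ be least such that there is such a sequence of ordinals below $\nu$. Then $\nu$ is a singular cardinal of cofinality $\theta$. Moreover, for every $\nu_0<\nu$ there is a set $\mfa$ of fewer than $\theta$ regular cardinals from $(\nu_0,\nu)$ with $\max\pcf(\mfa)>\mu$.
\end{lemma}

\begin{proof}
Let $\bar x=\langle x_\alpha\;|\;\alpha<\theta\rangle$ witness the choice of $\nu$. The model $M$ contains a bijection between $\nu$ and $|\nu|$, so $\nu$ is a cardinal. Every sequence of ordinals below $\theta$ is locally covered, so $\nu>\theta$. If $\cf(\nu)\neq\theta$, then $\theta$ splits into fewer than $\theta$ sets on each of which $\bar x$ is bounded in $\nu$. By the minimality of $\nu$ this would make $\bar x$ piecewise covered. Hence $\cf(\nu)=\theta<\nu$.

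Suppose that the last assertion fails at $\nu_0$. Fix a regular $\tau$ with $\max(\theta,\nu_0)<\tau<\nu$. Choose in $M$ a function which assigns to each infinite $Y\subseteq\nu$ an increasing sequence $\langle Y[\gamma]\;|\;\gamma<\cf|Y|\rangle$ of sets of size less than $|Y|$ with union $Y$.

By recursion on $n<\omega$ we define a partition $\mathcal A_n$ of $\theta$ into fewer than $\theta$ pieces, and sets $Y^n_\alpha\in M$ with $x_\alpha\in Y^n_\alpha\subseteq\nu$, such that:
\begin{itemize}
\item[(a)] $\langle Y^n_\alpha\;|\;\alpha\in A\rangle$ is locally covered for each $A\in\mathcal A_n$;
\item[(b)] if $Y^n_\alpha$ is infinite then $|Y^{n+1}_\alpha|<|Y^n_\alpha|$.
\end{itemize}
Start with $\mathcal A_0=\{\theta\}$ and $Y^0_\alpha=\nu$. For the successor step fix $A\in\mathcal A_n$ and write $Y_\alpha$ for $Y^n_\alpha$. When $Y_\alpha$ is infinite let $\rho_\alpha=\cf|Y_\alpha|$, and pick $\gamma_\alpha<\rho_\alpha$ with $x_\alpha\in Y_\alpha[\gamma_\alpha]$. We divide $A$ into three parts.

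The first part consists of those $\alpha$ for which $Y_\alpha$ is finite. It becomes a piece of $\mathcal A_{n+1}$, and on it we put $Y^{n+1}_\alpha=Y_\alpha$.

The second part consists of the remaining $\alpha$ with $\rho_\alpha\leq\tau$. Here $\gamma_\alpha<\tau<\nu$. By the minimality of $\nu$, this part splits into fewer than $\theta$ pieces on which $\alpha\mapsto\gamma_\alpha$ is locally covered. We put these pieces into $\mathcal A_{n+1}$ and let $Y^{n+1}_\alpha=Y_\alpha[\gamma_\alpha]$.

The third part, $B$, consists of those $\alpha$ with $\rho_\alpha>\tau$. For each $\delta<\theta$ choose $Z_\delta\in M$ of size less than $\theta$ containing $Y_\alpha$ for all $\alpha\in B\cap\delta$. We may assume that all members of $Z_\delta$ are subsets $Y$ of $\nu$ with $\cf|Y|>\tau$. Let
\[
\mfa_\delta=\{\cf|Y|\;|\;Y\in Z_\delta\}\in M.
\]
As $\nu$ is singular, this is a set of fewer than $\theta$ regular cardinals from $(\tau,\nu)$. So $\pcf(\mfa_\delta)\subseteq\mu+1$ by our supposition. If $\mfa_\delta$ is infinite, choose a system $\vec f_\delta\in M$ for it as in Fact \ref{pcffact}. All indices of this system are at most $\mu$, so all of its functions belong to $M$.

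Let $N$ be a $\tau$-presentable model containing every $\mfa_\delta$, $\vec f_\delta$ and $\gamma_\alpha$. Then $\mathrm{Ch}_N\hook\mfa_\delta\in M$ for every $\delta<\theta$. This follows from Fact \ref{pcffact} if $\mfa_\delta$ is infinite, and is trivial otherwise. Make $B$ a piece of $\mathcal A_{n+1}$, and for $\alpha\in B$ put
\[
Y^{n+1}_\alpha=Y_\alpha[\mathrm{Ch}_N(\rho_\alpha)].
\]
This set contains $x_\alpha$ because $\gamma_\alpha\in N$. For $\alpha\in B\cap\delta$ it belongs to
\[
\{Y[\mathrm{Ch}_N(\cf|Y|)]\;|\;Y\in Z_\delta\},
\]
which is a member of $M$ of size less than $\theta$. This completes the recursion.

By (b), for each $\alpha$ some $Y^n_\alpha$ is finite. So $\theta$ is the union of the sets $\{\alpha\in A\;|\;Y^n_\alpha\text{ is finite}\}$, for $n<\omega$ and $A\in\mathcal A_n$. There are fewer than $\theta$ of these sets. On each of them $\bar x$ is locally covered: take a set $Z$ given by (a), and form the union of its finite members. This contradicts the choice of $\bar x$.
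\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Let $D=\{d_\zeta\;|\;\zeta<\mu\}$ be $\leq_\cl$-dominating. We may assume its members are nondecreasing. Since $D$ is $\leq^*$-unbounded, $\mu\geq\mfb_\kappa\geq\theta$. Take $M\prec H(\chi)$ of size $\mu$ with $\mu+1\subseteq M$ and $\langle d_\zeta\;|\;\zeta<\mu\rangle\in M$. As $\mu<\mfd_\kappa$, there is an $f\in\kappa^\kappa$ which is not $\leq^*$-below any member of $M$. Apply Lemma \ref{chain} to $f$, and for $\alpha<\theta$ choose $x_\alpha<\mu$ with $g_\alpha=d_{x_\alpha}$.

Suppose $\langle x_\alpha\;|\;\alpha<\theta\rangle$ were piecewise covered. One of the pieces has size $\theta$, and hence has an infinite bounded subset. So some $Z\in M$ of size less than $\theta$ contains $x_\alpha$ for infinitely many $\alpha$. Since $|Z|<\mfb_\kappa$, the family $\{d_\zeta\;|\;\zeta\in Z\cap\mu\}$ has a $\leq^*$-bound $h\in M$. Then $f\leq^*h$ by Lemma \ref{chain}, a contradiction. Therefore Lemma \ref{cover} applies, and it gives the required $\nu$.
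\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose $\mu=\mfd^\cl_\kappa<\mfd_\kappa$. Taking $\theta=\mfb_\kappa$ gives a singular $\nu\leq\mu$ of cofinality $\mfb_\kappa$. The least singular cardinal of this cofinality is $(\mfb_\kappa)^{+\mfb_\kappa}$, which is at least $\kappa^{+\kappa^+}$. So (1) fails.

Now take $\theta=\omega_1$ and the corresponding $\nu$. Given $\nu_0<\nu$, there are a countable set $\mfa$ of regular cardinals from $(\nu_0,\nu)$ and an ultrafilter $U$ on $\mfa$ with $\cf(\prod\mfa/U)>\mu$. This ultrafilter is nonprincipal. Let $\nu'$ be least with $\mfa\cap\nu'\in U$. Then $\nu'$ is a singular cardinal of cofinality $\omega$, we have $\nu_0<\nu'<\nu$, and $U$ witnesses $\pp(\nu')>\mu$. Such cardinals $\nu'$ are therefore cofinal in $\nu$. There are uncountably many of them, so $\SWH$ fails at $\lambda=\mu^+$.
\end{proof}

\section{Consistency Results for the Tukey Types}

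In this section we prove Main Theorem \ref{main2}. Assume $V=L$ and let $\lambda=\kappa^{++}$.

The basic step is the familiar one of adding a function together with clubs on which it dominates $\kappa^+$ given functions. We cannot apply this step to every family of size $\kappa^+$, since $\mfb^\cl_\kappa=\mfb_\kappa$ and item (2) implies $\mfb_\kappa=\kappa^+$. We apply it only to families of names whose hereditary dependence on earlier stages, below the point where each name starts, is confined to one small set.

\subsection{The Forcing}

Split $\{\delta<\lambda\;|\;\cf(\delta)=\kappa^+\}$ into stationary sets $S_0$ and $S_1$. Fix a $\diamondsuit$-sequence $\langle X_\alpha\;|\;\alpha\in S_0\rangle$, in the form that for every $X\subseteq L_\lambda$ there are stationarily many $\alpha\in S_0$ with $X\cap L_\alpha=X_\alpha$.

We define posets $\P_\alpha$ for $\alpha\leq\lambda$ by recursion. At the same time we declare some members of $S_0$ \emph{active}. To each active $\beta$ we attach $\P_\beta$-names $\dot f^\beta_i$, for $i<\kappa^+$, for elements of $\kappa^\kappa$. The \emph{coordinates of stage $\beta$} are $\beta$ itself and, if $\beta$ is active, the pairs $(\beta,i)$ for $i<\kappa^+$. Let $K_\alpha$ be the set of coordinates of stage less than $\alpha$.

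\begin{definition}\label{poset}
A condition in $\P_\alpha$ is a function $p$ whose domain is a subset of $K_\alpha$ of size less than $\kappa$, such that:
\begin{enumerate}
\item if $\beta\in\dom(p)$, then $p(\beta)$ is a function from an ordinal $\ell_p(\beta)<\kappa$ to $\kappa$;
\item if $(\beta,i)\in\dom(p)$, then $\beta\in\dom(p)$, and $p(\beta,i)$ is a subset of $\ell_p(\beta)$ containing all of its limit points below $\ell_p(\beta)$;
\item if $(\beta,i)\in\dom(p)$, then $p\hook K_\beta$ belongs to $\P_\beta$ and forces $\dot f^\beta_i(\xi)\leq p(\beta)(\xi)$ for every $\xi\in p(\beta,i)$.
\end{enumerate}
We let $q\leq p$ if $\dom(q)\supseteq\dom(p)$, $q(\beta)\supseteq p(\beta)$ for all $\beta\in\dom(p)$, and $q(\beta,i)\cap\ell_p(\beta)=p(\beta,i)$ for all $(\beta,i)\in\dom(p)$.
\end{definition}

All names $\dot f$ for elements of $\kappa^\kappa$ are taken to be nice. That is, they are given by maximal antichains $W_\xi$, for $\xi<\kappa$, with a value of $\dot f(\xi)$ assigned to each member of $W_\xi$. A condition \emph{reads} $\dot f(\xi)$ if it extends a member of $W_\xi$. The \emph{support} $\supp(\dot f)$ is the union of the domains of the conditions in $\bigcup_\xi W_\xi$.

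\begin{definition}
Let $\eta<\lambda$ and $u\subseteq K_\eta$. A set $H$ of coordinates is an \emph{$(\eta,u)$-block} if:
\begin{enumerate}
\item every member of $H$ has stage at least $\eta$;
\item whenever $H$ contains a coordinate of stage $\beta$, it contains all coordinates of stage $\beta$;
\item $\supp(\dot f^\beta_i)\subseteq H\cup u$ whenever $(\beta,i)\in H$.
\end{enumerate}
\end{definition}

We can now complete the recursion. An ordinal $\alpha\in S_0$ is active if $X_\alpha$ is a function from a subset of $\alpha$ to $\P_\alpha$-names for elements of $\kappa^\kappa$, and there exist:
\begin{itemize}
\item an increasing sequence $\langle\eta^\alpha_i\;|\;i<\kappa^+\rangle$ in $\dom(X_\alpha)$ which is cofinal in $\alpha$,
\item a set $u^\alpha$ of at most $\kappa$ coordinates, and
\item $(\eta^\alpha_i,u^\alpha)$-blocks $H^\alpha_i\subseteq K_\alpha$ with $\supp(X_\alpha(\eta^\alpha_i))\subseteq H^\alpha_i\cup u^\alpha$.
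\end{itemize}
In this case we fix such objects and put $\dot f^\alpha_i=X_\alpha(\eta^\alpha_i)$. Let $\P=\P_\lambda$.

\begin{lemma}\label{basic}
Let $\beta\leq\alpha\leq\lambda$.
\begin{enumerate}
\item The coordinatewise union of a descending sequence in $\P_\alpha$ of length less than $\kappa$ is a lower bound for it.
\item If $p\in\P_\alpha$ and $r\leq p\hook K_\beta$ in $\P_\beta$, then $r\cup p\hook(K_\alpha\setminus K_\beta)$ is a condition extending $p$. Hence $\P_\beta$ is a complete suborder of $\P_\alpha$.
\item $\P_\alpha$ is $\kappa^+$-c.c.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $q$ be the union of the conditions $p_j$. If $(\beta,i)\in\dom(p_j)$ then $q(\beta,i)\cap\ell_{p_j}(\beta)=p_j(\beta,i)$. This gives Definition \ref{poset}(2). Clause (3) of the definition follows by induction on the stage, because each of its instances is forced by some $p_j$.

The same induction proves (2). It also shows that $p\cup q$ is a common extension of $p$ and $q$ whenever they agree on $\dom(p)\cap\dom(q)$. Now (3) follows from $\kappa^{<\kappa}=\kappa$ and the $\Delta$-system lemma.
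\end{proof}

In particular $\P$ preserves cofinalities, and supports have size at most $\kappa$. Since $|\P|=\lambda$, counting names gives $2^\kappa\leq\lambda$ in the extension.

Call $(\beta,i)$ \emph{pending} in $p$ if $p(\beta,i)$ is nonempty and has no largest element. If $(\beta,i)\in\dom(p)$ is not pending, then $p(\beta,i)$ contains all of its limit points. So if no coordinate of stage $\beta$ is pending, we may prolong $p(\beta)$ arbitrarily without changing anything else.

Suppose $\beta\in\dom(p)$, let $\ell=\ell_p(\beta)$, and suppose that $p\hook K_\beta$ decides $\dot f^\beta_i(\ell)$ for all $i$ with $(\beta,i)\in\dom(p)$. Append to $p(\beta)$ an ordinal above all of these values, and add $\ell$ to each of the sets $p(\beta,i)$. We call this \emph{capping $p$ at $\beta$}. The result is a condition extending $p$ in which no coordinate of stage $\beta$ is pending. By Lemma \ref{basic}, any condition with $\beta$ in its domain can be strengthened on $K_\beta$ so that it can be capped at $\beta$.

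Let $G$ be $\P$-generic. New coordinates can be added to any condition with empty values. Alternating capping and prolonging then shows that
\[
g_\beta=\bigcup\{p(\beta)\;|\;p\in G,\ \beta\in\dom(p)\}
\]
belongs to $\kappa^\kappa$ for each $\beta<\lambda$. It also shows that for active $\beta$ and $i<\kappa^+$, the union of the sets $p(\beta,i)$ for $p\in G$ is a club. Therefore
\begin{equation}\label{dominates}
(\dot f^\beta_i)^G\leq_\cl g_\beta\quad\text{for all active $\beta$ and all $i<\kappa^+$.}
\end{equation}

\subsection{Bounded Families Modulo the Club Filter}

We first show that every name can be placed in a block over a small set.

\begin{lemma}\label{blocks}
Suppose $\eta<\lambda$ is not active and $w$ is a set of at most $\kappa$ coordinates. Then there are $u\subseteq K_\eta$ of size at most $\kappa$ and an $(\eta,u)$-block $H$, whose stages are bounded in $\lambda$, such that $w\subseteq H\cup u$.
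\end{lemma}

\begin{proof}
A union of $(\eta,u_j)$-blocks is an $(\eta,\bigcup_j u_j)$-block. It therefore suffices to find, for each $\beta\geq\eta$, a set $u\subseteq K_\eta$ of size at most $\kappa$ and an $(\eta,u)$-block $H\subseteq K_{\beta+1}$ containing $\beta$. We argue by induction on $\beta$. If $\beta$ is not active, take $H=\{\beta\}$ and $u=\emptyset$.

If $\beta$ is active then $\beta>\eta$, so there is $i_0<\kappa^+$ with $\eta^\beta_{i_0}\geq\eta$. The set
\[
w'=u^\beta\cup\bigcup_{i<i_0}\supp(\dot f^\beta_i)
\]
is a subset of $K_\beta$ of size at most $\kappa$. By the inductive hypothesis there are $u\subseteq K_\eta$ of size at most $\kappa$ and an $(\eta,u)$-block $H'\subseteq K_\beta$ with $w'\subseteq H'\cup u$. Let $H$ consist of $H'$, the sets $H^\beta_i$ for $i\geq i_0$, and all coordinates of stage $\beta$.

Clauses (1) and (2) in the definition of a block are clear. For clause (3), the supports attached to members of $H^\beta_i$ lie in $H^\beta_i\cup u^\beta$. The support attached to $(\beta,i)$ lies in $w'$ if $i<i_0$, and in $H^\beta_i\cup u^\beta$ otherwise. All of these sets are contained in $H\cup u$.
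\end{proof}

\begin{lemma}\label{part1}
Item (1) of Main Theorem \ref{main2} holds in $V[G]$.
\end{lemma}

\begin{proof}
Let $\langle\dot f_\eta\;|\;\eta<\lambda\rangle$ be a sequence of names for elements of $\kappa^\kappa$. No $\eta\in S_1$ is active. So for $\eta\in S_1$, Lemma \ref{blocks} gives $u_\eta$ and an $(\eta,u_\eta)$-block $H_\eta$ with $\supp(\dot f_\eta)\subseteq H_\eta\cup u_\eta$. As $|u_\eta|\leq\kappa<\cf(\eta)$, there is $\zeta<\eta$ with $u_\eta\subseteq K_\zeta$. Each $K_\zeta$ has at most $\kappa^+$ subsets of size at most $\kappa$. By Fodor's lemma, $u_\eta$ has a constant value $u$ on a stationary set $T\subseteq S_1$.

Let $X$ be the function $\langle\dot f_\eta\;|\;\eta\in T\rangle$, a subset of $L_\lambda$. For club many $\alpha<\lambda$ the following hold:
\begin{itemize}
\item $T\cap\alpha$ is cofinal in $\alpha$;
\item $H_\eta\subseteq K_\alpha$ for all $\eta\in T\cap\alpha$;
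\item $X\cap L_\alpha=X\hook\alpha$.
\end{itemize}
Choose such an $\alpha\in S_0$ with $X_\alpha=X\cap L_\alpha$. For $\eta\in T\cap\alpha$ the name $\dot f_\eta$ has support in $K_\alpha$, so it is a $\P_\alpha$-name. Any increasing $\kappa^+$-sequence from $T$ which is cofinal in $\alpha$, together with $u$ and the blocks $H_\eta$, shows that $\alpha$ is active. Whichever witnesses were fixed in the construction, we have $\dot f^\alpha_i=\dot f_{\eta^\alpha_i}$ for all $i<\kappa^+$. By \eqref{dominates}, the set $I=\{\eta^\alpha_i\;|\;i<\kappa^+\}$ is as required.
\end{proof}

\subsection{Unbounded Families Modulo Bounded Sets}

It remains to show that no function eventually dominates $\kappa^+$ many of the $g_\gamma$. We do this by deciding values of a name while leaving the coordinates outside a small set unchanged. The only obstacle comes from pending coordinates.

Call a set $v$ of coordinates \emph{closed} if $(\beta,i)\in v$ implies $\beta\in v$ and $\supp(\dot f^\beta_i)\subseteq v$.

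\begin{lemma}\label{prune}
Let $v\subseteq K_\alpha$ be closed and let $p\in\P_\alpha$. Suppose that no $(\beta,i)\in\dom(p)\setminus v$ with $\beta\in v$ is pending in $p$. Let $R$ be a set of fewer than $\kappa$ pairs $(\dot f,\xi)$ with $\xi<\kappa$ and $\supp(\dot f)\subseteq v$. Then some $q\leq p$ in $\P_\alpha$ reads $\dot f(\xi)$ for all $(\dot f,\xi)\in R$ and satisfies $q\hook(K_\alpha\setminus v)=p\hook(K_\alpha\setminus v)$.
\end{lemma}

\begin{proof}
Find $r\leq p$ which reads $\dot f(\xi)$ for all $(\dot f,\xi)\in R$, and which also reads $\dot f^\beta_i(\xi)$ whenever $(\beta,i)\in\dom(r)$ and $\xi\in r(\beta,i)$. Such an $r$ is obtained as the union of a descending $\omega$-sequence in which each term meets the fewer than $\kappa$ requirements arising from the previous one. Put
\[
q=(r\hook v)\cup(p\hook(K_\alpha\setminus v)).
\]

Clause (1) of Definition \ref{poset} is clear. For clause (2), consider $(\beta,i)\in\dom(q)$. If $(\beta,i)\in v$ then $\beta\in v$, and both values come from $r$. If neither coordinate lies in $v$, both values come from $p$. Otherwise $\beta\in v$ and $(\beta,i)\notin v$. Then $p(\beta,i)$ is not pending, so it contains all of its limit points. In all cases the requirements for $q\leq p$ are met as well.

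We check clause (3) by induction on $\beta$. So assume that $q\hook K_\beta$ is a condition extending $p\hook K_\beta$. If $(\beta,i)\notin v$, the required inequalities are already forced by $p\hook K_\beta$. If $(\beta,i)\in v$ and $\xi\in r(\beta,i)$, then $r$ extends some $a$ in the $\xi$-th antichain of $\dot f^\beta_i$. The value assigned to $a$ is at most $r(\beta)(\xi)$. As $v$ is closed, $\dom(a)\subseteq v\cap K_\beta$. Hence $q\hook K_\beta\leq a$, and $q\hook K_\beta$ forces the inequality.

For the same reason $q$ reads $\dot f(\xi)$ for every $(\dot f,\xi)\in R$.
\end{proof}

Fix a large regular $\chi$. Let $N\prec H(\chi)$ have size $\kappa$, with $\kappa+1\subseteq N$, and suppose $N$ contains the whole construction of $\P$, including the witnesses chosen at active stages. Every member of $N$ of size at most $\kappa$ is a subset of $N$. So $N\cap\kappa^+$ is an ordinal, and $N\cap K_\alpha$ is closed for every $\alpha\leq\lambda$. Call a coordinate $(\alpha,i)$ \emph{critical} if $\alpha\in N$ and $i\notin N$.

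\begin{lemma}\label{settle}
Every condition has an extension in which no critical coordinate is pending.
\end{lemma}

\begin{proof}
We first describe one step. Suppose that $\alpha\in N\cap\dom(p)$ is active, and that no critical coordinate of stage less than $\alpha$ is pending in $p$. Let
\[
v=(N\cap K_\alpha)\cup\bigcup\{H^\alpha_i\;|\;(\alpha,i)\in\dom(p),\ i\notin N\}.
\]
Since $u^\alpha\subseteq N$, the set $v$ is closed and contains $\supp(\dot f^\alpha_i)$ for every $(\alpha,i)\in\dom(p)$.

If $\zeta\in N\cap\alpha$ then $\zeta<\eta^\alpha_j$ for some $j\in N\cap\kappa^+$. It follows that $N\cap\alpha\subseteq\eta^\alpha_i$ whenever $i\in\kappa^+\setminus N$. So none of the stages occurring in the blocks above belongs to $N$, and hence $v$ contains no critical coordinate. Moreover, blocks contain all coordinates of their stages. So if $\beta\in v$ and $(\beta,j)\notin v$, then $\beta\in N$ and $(\beta,j)$ is critical.

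Thus Lemma \ref{prune} applies to $v$ and $p\hook K_\alpha$. Use it to read $\dot f^\alpha_i(\ell_p(\alpha))$ for all $(\alpha,i)\in\dom(p)$. Put back the coordinates of $p$ of stage at least $\alpha$, and cap at $\alpha$. The resulting extension of $p$ has the same critical coordinates in its domain as $p$. It agrees with $p$ on those of stage other than $\alpha$, and none of those of stage $\alpha$ is pending.

Now let $p$ be arbitrary. List the stages of the critical coordinates in $\dom(p)$ in increasing order. The list has length less than $\kappa$. Perform the step above at each of these stages in turn, taking unions at limits. No new critical coordinate ever enters the domain. Each critical coordinate changes only at the step for its own stage, where it acquires a largest element. So the hypothesis of each step is met, and the final condition is as required.
\end{proof}

\begin{lemma}\label{part2}
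For every $h\in\kappa^\kappa\cap V[G]$ the set $\{\gamma<\lambda\;|\;g_\gamma\leq^*h\}$ has size at most $\kappa$.
\end{lemma}

\begin{proof}
Let $\dot h$ be a name for $h$, and choose $N$ as above with $\dot h\in N$. Then $\supp(\dot h)\subseteq N$. It suffices to show that $\P$ forces $\dot g_\gamma\not\leq^*\dot h$ for each $\gamma\in\lambda\setminus N$.

Let $p\in\P$ and $\xi_0<\kappa$. By Lemma \ref{settle} we may assume that $\gamma\in\dom(p)$ and that no critical coordinate is pending in $p$. Fix $\xi>\max(\xi_0,\ell_p(\gamma))$. Lemma \ref{prune}, with $v=N\cap K_\lambda$, gives $q\leq p$ which reads $\dot h(\xi)$ and satisfies $q(\gamma)=p(\gamma)$.

Strengthen $q$ on $K_\gamma$ and cap it at $\gamma$. The function at coordinate $\gamma$ now has length $\ell_p(\gamma)+1\leq\xi$, and no coordinate of stage $\gamma$ is pending. Prolong this function so that its value at $\xi$ exceeds the value read for $\dot h(\xi)$. The resulting condition extends $p$ and forces $\dot g_\gamma(\xi)>\dot h(\xi)$.
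\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
The closure and chain condition are in Lemma \ref{basic}. Item (1) is Lemma \ref{part1}, and item (2) follows from Lemma \ref{part2}. Item (2) gives $2^\kappa\geq\lambda$, so $2^\kappa=\lambda$.

Finally, let $\varphi:\kappa^\kappa\to\kappa^\kappa$ be any map in $V[G]$. By (1) there is a set $I$ of size $\kappa^+$ such that $\{\varphi(g_\gamma)\;|\;\gamma\in I\}$ is $\leq_\cl$-bounded. By (2) the set $\{g_\gamma\;|\;\gamma\in I\}$ is $\leq^*$-unbounded. So $\varphi$ does not witness $(\kappa^\kappa,\leq^*)\leq_T(\kappa^\kappa,\leq_\cl)$.
\end{proof}

\section{Conclusion and Open Questions}

The two main theorems constrain the problem of Cummings and Shelah from opposite sides. A model of $\mfd^\cl_\kappa<\mfd_\kappa$ has to violate $\SWH$, while a proof of the equality cannot go through a Tukey reduction. The first case not covered by Corollary \ref{cor}(1) is the following.

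\begin{question}
Is $\mfd^\cl_{\omega_1}=\aleph_{\omega_2}<\mfd_{\omega_1}$ consistent?
\end{question}

In the model of Section 4 all four cardinals agree in pairs: $\mfb^\cl_\kappa=\mfb_\kappa=\kappa^+$ by Theorem \ref{CS}, and $\mfd^\cl_\kappa=\mfd_\kappa=\kappa^{++}$ by Corollary \ref{cor}. The orders are distinguished only by their bounded subfamilies of size $\kappa^+$. One can ask whether they can also be distinguished by bounded subfamilies of full size.

\begin{question}
Can there be a regular $\rho$ such that every family of size $\rho$ has a $\leq_\cl$-bounded subfamily of size $\rho$, while some family of size $\rho$ has no $\leq^*$-bounded subfamily of size $\rho$?
\end{question}

\end{document}
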